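\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbf{E}\,}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ML}{\hat{\mathbb{H}}}
\newcommand{\alg}{\mathrm{a}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\PPM}{PPM}
\DeclareMathOperator{\hilb}{hilb}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newenvironment*{proof}{\begin{trivlist}\item[]
\noindent\textbf{Proof:}}{$\Box$\par\end{trivlist}}
\newenvironment*{proofof}[1]{\begin{trivlist}\item[]
\noindent\textbf{Proof of #1:}}{$\Box$\par\end{trivlist}}

\begin{document}

\title{Does Almost Every Text Have Fewer Facts than Words?\\
  An Almost Sure Theorem about Facts and Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  D\k{e}bowski's theorem about facts and words compares the power-law
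  exponents of three expectations: of the number of independent facts
  inferrable from a text, of the mutual information between adjacent
  blocks, and of the PPM order plus the number of PPM words. Whether
  the same inequalities hold almost surely was left open. We prove
  that they do, for probabilistic and for algorithmic facts, with no
  additional assumption on the process. The PPM order can be deleted
  from the bound and the PPM vocabulary can be replaced by a smaller
  one. The proof rests on a covering argument, which also shows that
  the pointwise mutual information and the pointwise redundancy have
  equal exponents almost surely. The result is sharp in two senses.
  All the inequalities can be equalities, with any common value in
  $(0,1)$. Moreover, facts and words cannot be compared length by
  length: an ergodic process can, for infinitely many $n$, describe
  $n^{1-o(1)}$ facts using $n^{o(1)}$ words.
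\end{abstract}

\section{Introduction}

Suppose that a text is generated by a stationary stochastic process
and that it keeps describing an infinite sequence of independent
bits, called facts. The theorem about facts and words
\cite{Debowski18} says that if the number of facts recoverable from
the first $n$ symbols grows like a power of $n$ then the number of
distinct word-like strings detected by the Prediction by Partial
Matching (PPM) code grows at least like the same power. Both numbers,
however, are averaged over all texts that the source could produce,
whereas an observer holds a single text. This leads to the question:
\begin{quote}
  Does the vocabulary of an individual text bound the number of facts
  described in this very text?
\end{quote}
In the form of two chains of almost sure inequalities, the question
was posed as an open problem at the end of \cite[Section
5]{Debowski18}. In this paper we answer it affirmatively.

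Let us review what has been known. The subject originates in
Hilberg's hypothesis about a power law for the block entropy of
natural language \cite{Hilberg90}. The first formal theorem about
facts and words counted the nonterminals of minimal grammars
\cite{Debowski11}. Paper \cite{Debowski18} introduced PPM words and
algorithmic facts, and bounded the facts by the sum of the PPM order
and the number of PPM words; see also the book \cite{Debowski21}.
Afterwards, D\k{e}bowski replaced the PPM order with consistent
estimators of the Markov order and removed the additive order term,
assuming a positive R\'enyi entropy rate \cite{Debowski20a} or a
finite inverse complexity rate \cite{Debowski22}. The latter paper
also admits some nonstationary processes. In \cite{Debowski20b}, the
role of the vocabulary is played by an estimator of the number of
states of a unifilar source, and this bound is shown to be
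attained. All these theorems are in expectation. Almost sure exponents
of mutual information, for blocks adjacent at the origin, were studied
in \cite{Debowski15}. The general relation available from
\cite{Debowski15,Debowski18} is that an almost sure exponent does not
exceed the expected one. It bounds the facts in a given text by the
expected vocabulary, but not by the observed one.

The obstacle is easy to locate. The proofs in expectation use a
telescoping sum, in which the two halves of a text contribute equally
by stationarity. For an individual text, a bound on the vocabulary of
its prefixes says nothing directly about the second halves, and the
probabilities that the bound fails need not be summable. We replace
the telescoping sum with a covering of the text by nested blocks, each
of which starts at a position from which the bound holds at all large
scales.

The new results are as follows. We prove both conjectured chains of
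inequalities, without the order term and for a vocabulary that is
eventually no larger than those of
\cite{Debowski18,Debowski20a,Debowski22}. We give a version for
general growth rates, in which only a factor $\log^5 n$ is lost. We
prove that mutual information and redundancy have the same exponent
almost surely. For stationary processes, we remove the extra
hypotheses of \cite{Debowski20a,Debowski22} from the theorem in
expectation. Finally, we show that the almost sure bound is attained
and that it has no analogue at a fixed text length.

The paper is arranged in this way. Section \ref{secFacts} introduces
facts and redundancy, and Section \ref{secWords} introduces words.
Section \ref{secMain} states the theorem about facts and words.
Section \ref{secSharp} concerns its sharpness and Section
\ref{secConclusion} concludes. The proofs occupy four appendices.
Appendix \ref{appCovering} contains two results on stationary
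sequences. Appendices \ref{appFacts} and \ref{appWords} treat the two
halves of the main theorem. Appendix \ref{appExamples} analyzes the
examples.

\section{Facts and redundancy}
\label{secFacts}

Throughout, $(X_i)$ is a stationary process, not necessarily ergodic,
over a finite alphabet $\XX$ with $D\ge 2$ letters. Without loss of
generality, it is the coordinate process on $\XX^{\mathbb{Z}}$, with
the shift $T$ satisfying $X_i\circ T=X_{i+1}$. We write
$X_j^k:=(X_j,\dots,X_k)$. Logarithms are natural unless marked
otherwise. In almost sure statements, constants implied by $O(\cdot)$
may depend on the realization.

With $\log^+x:=\log(1+\max\{x,0\})$, we define two Hilberg exponents,
\begin{align}
  \hilb s(n):=\limsup_{k\to\infty}\frac{\log^+s(2^k)}{\log 2^k},
  \qquad
  \Hilb s(n):=\limsup_{n\to\infty}\frac{\log^+s(n)}{\log n}.
\end{align}
The first is used in \cite{Debowski18} and the second in
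\cite{Debowski20a,Debowski20b,Debowski22}. Clearly
$\hilb s(n)\le\Hilb s(n)$. Since our random sequences are not
monotone, we keep the two apart.

\begin{definition}[\cite{Debowski18}]
  Let $g:\mathbb{N}\times\XX^*\to\{0,1,2\}$. The process is
  \emph{strongly nonergodic}, with \emph{probabilistic facts}
  $(Z_k)_{k\ge 1}$, if the $Z_k$ are independent fair bits and
  $P(g(k;X_i^{i+n-1})=Z_k)\to 1$ as $n\to\infty$ for all $i,k\ge 1$.
  In this case we put
  \begin{align}
    U(X_1^n):=\{l\in\mathbb{N}: g(k;X_1^n)=Z_k\text{ for all }k\le l\}.
  \end{align}
  For an arbitrary stationary process, a computable $g$, and a fixed
  algorithmically random sequence of bits $(z_k)_{k\ge 1}$, called
  \emph{algorithmic facts}, we define $U_\alg(X_1^n)$ by the same
  formula with $z_k$ in place of $Z_k$.
\end{definition}
Here algorithmic randomness means $K(z_1^k)\ge k-O(1)$, where $K$ is
the prefix-free Kolmogorov complexity \cite{LiVitanyi08}. Note that
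each $Z_k$, as a limit in probability, is almost surely equal to a
measurable function of $X_i^\infty$, for every $i\ge 1$.

We use the pointwise entropies $\HH(X):=-\log P(X)$ and
$\HH(X|Y):=-\log P(X|Y)$ and the algorithmic entropy
$\HH_\alg(x):=K(x)\log 2$. The pointwise and the algorithmic mutual
information between adjacent blocks are
\begin{align}
  I(n)&:=\HH(X_1^n)+\HH(X_{n+1}^{2n})-\HH(X_1^{2n}),\\
  I_\alg(n)&:=\HH_\alg(X_1^n)+\HH_\alg(X_{n+1}^{2n})-\HH_\alg(X_1^{2n}).
\end{align}
Using the complexity of the pair of blocks rather than of their
concatenation changes $I_\alg(n)$ by $O(1)$.

In expectation, mutual information is linked to facts and to words
through the difference $\E\HH(X_1^n)-nh$, where
$h:=\lim_n\E\HH(X_1^n)/n=\E\HH(X_1|X_2^\infty)$ is the entropy
rate. The random difference $\HH(X_1^n)-nh$ cannot serve this purpose,
since it fluctuates like $\sqrt n$ already for a biased coin. Instead
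of $nh$ we subtract the entropy conditioned on the infinite future, a
quantity familiar from the sandwich proof of the
Shannon-McMillan-Breiman theorem \cite{AlgoetCover88}.
\begin{definition}
  The \emph{pointwise} and the \emph{algorithmic redundancy} are
  \begin{align}
    R(n)&:=\HH(X_1^n)-\HH(X_1^n|X_{n+1}^\infty),\\
    R_\alg(n)&:=\HH_\alg(X_1^n)-\HH(X_1^n|X_{n+1}^\infty).
  \end{align}
  If $Q$ is a \emph{code}, i.e., a strictly positive probability
  distribution on each $\XX^n$, we put $\HH_Q(x):=-\log Q(x)$ and
  $R_Q(n):=\HH_Q(X_1^n)-\HH(X_1^n|X_{n+1}^\infty)$.
\end{definition}

Our first result, proved in Appendix \ref{appFacts}, is the almost
sure counterpart of the identities for expectations in \cite[Appendix
A]{Debowski18}.
\begin{theorem}[redundancy and mutual information]
  \label{thmIdentity}
  For any stationary process over a finite alphabet, almost surely
  \begin{align}
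    \hilb R(n)=\hilb I(n)\le\hilb I_\alg(n)=\hilb R_\alg(n).
  \end{align}
  The same holds with $\Hilb$ in place of $\hilb$ throughout.
\end{theorem}

\section{PPM words and Markov words}
\label{secWords}

We take the PPM code \cite{ClearyWitten84,Ryabko84} in the form used
in \cite{Debowski18}. Let $x=x_1^n$, $n\ge 1$. For $k\ge 0$ and $i>k$,
call $x_{i-k}^{i-1}$ the context of position $i$. Let $N_i$ be the
number of positions $t$ with $k<t<i$ that have the same context as
$i$, and let $N_i^+$ be the number of those among them with $x_t=x_i$.
We put $\PPM_k(x):=D^{-n}$ for $k=-1$ and for $k>n$, and
\begin{align}
  \PPM_k(x)&:=D^{-k}\prod_{i=k+1}^n\frac{N_i^++1}{N_i+D},
  \quad 0\le k\le n,\\
  \PPM(x)&:=\frac{6}{\pi^2}\sum_{k=-1}^\infty\frac{\PPM_k(x)}{(k+2)^2}.
\end{align}
For $k\ge 0$, let $V(k|x)$ be the set of substrings of $x$ of length
$k$, and let $V(-1|x):=V(0|x)$. The \emph{maximal repetition} $L(x)$
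is the largest length of a substring that occurs in $x$ at least
twice. The \emph{PPM order} $G_{\PPM}(x)$ is the least $k\ge -1$ that
maximizes $\PPM_k(x)$, and the set of \emph{PPM words} is
$V_{\PPM}(x):=V(G_{\PPM}(x)|x)$.

To define a smaller vocabulary, consider the empirical entropy
\begin{align}
  \ML_k(x):=\min_q\sum_{i=k+1}^n\left[-\log q(x_i|x_{i-k}^{i-1})\right],
\end{align}
where $q$ ranges over transition kernels of order $k$ and an empty sum
is zero.
\begin{definition}[cf. \cite{MerhavGutmanZiv89,Debowski20a}]
  The \emph{Markov order} of $x=x_1^n$ and the \emph{number of Markov
    words} in $x$ are
  \begin{align}
    M(x)&:=\min\{k\ge 0:\ML_k(x)\le\HH_{\PPM}(x)+6\log(n+1)\},
    \label{defM}\\
    W(x)&:=\card V(M(x)|x).
  \end{align}
\end{definition}

The following properties are proved in Appendix \ref{appWords}. The
second one is the reason why no order term appears in our bounds.
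\begin{theorem}
  \label{thmWords}
  There is a constant $C$, depending only on $D$, such that for every
  string $x=x_1^n$:
  \begin{enumerate}
  \item[(a)] $W(x)\le\card V(k|x)$ for $M(x)\le k\le L(x)+1$, and
    $W(x)\le\card V_{\PPM}(x)$;
  \item[(b)] $M(x)\le CW(x)\log(n+1)$;
  \item[(c)] for every factorization $x=u_1\cdots u_m$ into nonempty
    strings,
    \begin{align}
      \sum_{i=1}^m\HH_{\PPM}(u_i)\le\HH_{\PPM}(x)+CmW(x)\log(n+1).
    \end{align}
  \end{enumerate}
\end{theorem}
The order estimators that define words in
\cite{Debowski20a,Debowski22} have the form (\ref{defM}), with the
threshold given by a variant of the PPM code and by Kolmogorov
complexity, respectively. For large $n$, both thresholds are below
ours. Since $\ML_{L(x)+1}(x)=0$, both estimators then lie between
$M(x)$ and $L(x)+1$. By (a), upper bounds in terms of $W$ therefore
hold for those vocabularies as well.

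\section{Theorem about facts and words}
\label{secMain}

We can now state the main result. The facts are counted at all text
lengths, whereas the words need to be counted only at powers of two.
\begin{theorem}[facts and words almost surely]
  \label{thmMain}
  For any stationary process over a finite alphabet, almost surely
  \begin{align}
    \Hilb\card U_\alg(X_1^n)&\le\hilb I_\alg(n)\le\Hilb I_\alg(n)
    \nonumber\\
    &\le\hilb W(X_1^n)\le\hilb\card V_{\PPM}(X_1^n).
    \label{mainAlg}
  \end{align}
  If the process is strongly nonergodic then also, almost surely,
  \begin{align}
    \Hilb\card U(X_1^n)&\le\hilb I(n)\le\Hilb I(n)
    \nonumber\\
    &\le\hilb W(X_1^n)\le\hilb\card V_{\PPM}(X_1^n).
    \label{mainProb}
  \end{align}
\end{theorem}
\begin{proof}
  In each chain, the first inequality is obtained by combining Theorem
  \ref{thmFacts} of Appendix \ref{appFacts} with Theorem
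  \ref{thmIdentity}. The second is trivial. The third follows from
  Theorem \ref{thmIdentity} and Theorem \ref{thmRedWords} of Appendix
  \ref{appWords}. The fourth is Theorem \ref{thmWords}(a).
\end{proof}
The inequalities asked for in \cite{Debowski18} result from weakening
the first term to its $\hilb$ version and the last term to
$\hilb[G_{\PPM}(X_1^n)+\card V_{\PPM}(X_1^n)]$.

Hilberg exponents ignore factors $n^{o(1)}$, but our argument is more
accurate. Call $v:\mathbb{N}\to[1,\infty)$ a \emph{rate} if it is
nondecreasing and $v(n)/n^\gamma$ is eventually nonincreasing for some
$\gamma\in[0,1)$.
\begin{theorem}[facts and words for general rates]
  \label{thmRates}
  Let $v$ be a rate. Almost surely on the event that
  $W(X_1^n)=O(v(n))$ along powers of two, the quantities $I(n)$,
  $I_\alg(n)$, $\card U_\alg(X_1^n)$ and, for a strongly nonergodic
  process, $\card U(X_1^n)$ are bounded above by $O(v(n)\log^5n)$ over
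  all $n\ge 2$.
\end{theorem}
\begin{proof}
  Theorem \ref{thmRedWords} gives this bound for $R(n)$ and
  $R_\alg(n)$. It remains to use Theorem \ref{thmFacts} and inequality
  (\ref{easy}) of Appendix \ref{appFacts}.
\end{proof}

The theorem in expectation improves too. Its second half holds with no
order term and with no condition on the entropy or the complexity of
the process.
\begin{theorem}[mutual information and words in expectation]
  For any stationary process over a finite alphabet,
  $\Hilb\E I_\alg(n)\le\hilb\E W(X_1^n)$.
\end{theorem}
\begin{proof}
  By stationarity and the data processing inequality,
  $\E I_\alg(n)\le\E I_\alg(2^k)+O(k)$ for $n\le 2^k$. Hence
  $\Hilb\E I_\alg(n)=\hilb\E I_\alg(n)$. The last proof in
  \cite[Appendix B]{Debowski18} shows that
  \begin{align*}
    \hilb\E I_\alg(n)\le\hilb\E\left[\HH_{\PPM}(X_1^n)
    +\HH_{\PPM}(X_{n+1}^{2n})-\HH_{\PPM}(X_1^{2n})\right].
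  \end{align*}
  Now apply Theorem \ref{thmWords}(c) with $m=2$.
\end{proof}

\section{Sharpness of the inequalities}
\label{secSharp}

To test Theorem \ref{thmMain}, we need an upper bound for the number
of PPM words. One is available whenever the conditional law of the
next letter stays away from the uniform distribution. It identifies
the exponent of the vocabulary exactly.
\begin{theorem}
  \label{thmConverse}
  Suppose that for some $\delta>0$ and all $t\ge 1$, almost surely
  \begin{align}
    \sum_{y\in\XX}\sqrt{P(X_t=y|X_1^{t-1})/D}\le e^{-\delta}.
    \label{nonuniform}
  \end{align}
  Then almost surely
  \begin{align}
    2\delta\card V_{\PPM}(X_1^n)&\le\HH_{\PPM}(X_1^n)-\HH(X_1^n)+O(\log n),
    \label{converse}\\
    \hilb W(X_1^n)&=\Hilb\card V_{\PPM}(X_1^n)=\Hilb R_{\PPM}(n).
    \label{exact}
  \end{align}
\end{theorem}

With this tool we obtain two examples. The first shows that the
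exponents in Theorem \ref{thmMain} cannot be improved. For the
unifilar order estimator and in expectation, the same purpose is
served by the Oracle processes of \cite{Debowski20b}.
\begin{theorem}
  \label{thmEquality}
  For every $\beta\in(0,1)$ there is a strongly nonergodic process for
  which all terms of (\ref{mainProb}) equal $\beta$ almost surely, and
  an ergodic process for which all terms of (\ref{mainAlg}) equal
  $\beta$ almost surely.
\end{theorem}

The informal reading of the theorem about facts and words suggests
something stronger, namely, that every long prefix contains at least
as many words as facts, up to a factor $n^{o(1)}$. This fails as badly
as it can.
\begin{theorem}
  \label{thmNoPointwise}
  There is a strongly nonergodic process over a finite alphabet such
  that almost surely, along a random sequence of lengths $n\to\infty$,
  \begin{align}
    \card U(X_1^n)\ge n^{1-o(1)},\qquad
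    \card V_{\PPM}(X_1^n)\le n^{o(1)}.
  \end{align}
  The same holds for $U_\alg$ and a certain ergodic process.
\end{theorem}
The three theorems of this section are proved in Appendix
\ref{appExamples}.

\section{Conclusion}
\label{secConclusion}

We have shown that the theorem about facts and words is a property of
individual texts. For almost every realization of a stationary source,
the growth exponent of the observed vocabulary bounds that of the
mutual information, which in turn bounds that of the number of
inferrable facts. The bound is attained, and it concerns the growth of
the vocabulary rather than its size at a given length. As before, the
implication runs one way only: a large vocabulary does not prove that
many facts are described.

Two questions remain. We do not claim that the power of the logarithm
in Theorem \ref{thmRates} is optimal. We also do not know whether
facts and words can be compared when both upper limits in the Hilberg
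exponents are replaced by lower limits.

\appendix

\section{Covering and recurrence}
\label{appCovering}

Here $T$ may be any invertible measure-preserving map, and intervals
are intervals of integers. The first theorem replaces the telescoping
sum. Greedy coverings by good blocks are known from proofs of the
subadditive ergodic theorem \cite{KatznelsonWeiss82,Steele89}. We nest
such coverings over many scales, which are spaced so that the
uncovered fractions are summable.

\begin{theorem}[covering]
  \label{thmCovering}
  Let integers $n_j\ge 1$ and reals $w_j>0$ satisfy
  $\sum_j n_j/n_{j+1}<\infty$ and, for large $j$,
  \begin{align}
    w_j\le w_{j+1},\qquad
    \frac{w_{j+2}}{n_{j+1}}\le\frac12\cdot\frac{w_{j+1}}{n_j}.
    \label{scales}
  \end{align}
  Let $\rho_j$ be real random variables with $\rho_j/n_j\to 0$ in
  probability and write $\rho_j(t):=\rho_j\circ T^t$. Let $\Gamma$ be
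  an event and call $t\in\mathbb{Z}$ \emph{good} if
  $T^t\omega\in\Gamma$. Suppose that for a constant $j_0$, almost
  surely for all $j\ge j_0$:
  \begin{enumerate}
  \item[(i)] $\rho_j(t)\ge-w_j$ for every good $t$;
  \item[(ii)] if $m\ge 1$, the points $t,s_1,\dots,s_m$ are good, and
    the intervals $[s_i,s_i+n_j)$ are disjoint subsets of
    $[t,t+n_{j+1})$, then
    $\sum_{i=1}^m\rho_j(s_i)\le\rho_{j+1}(t)+mw_{j+1}$.
  \end{enumerate}
  Then for every $\epsilon>0$, almost surely on $\Gamma$ we have
  $\rho_j\le j^{1+\epsilon}w_{j+2}$ for all large $j$.
\end{theorem}
\begin{proof}
  Increase $j_0$ so that (\ref{scales}) and $n_j<n_{j+1}$ hold for
  $j\ge j_0$. Put $r_j:=j^{1+\epsilon}w_{j+2}$ and
  $F_j(t):=\rho_j(t)+w_j$, which is nonnegative at good points. Fix
  $\eta>0$ and integers $j_0\le p\le q<l$. Consider the event
  \begin{align}
    B:=\Gamma\cap\{F_l(0)\le\eta n_l\}\cap
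    \{\rho_j>r_j\text{ for some }p\le j\le q\}.
  \end{align}
  Call $s\in[0,n_l)$ a \emph{witness} if $T^s\omega\in B$. The expected
  number of witnesses is $n_lP(B)$. We will bound their number for a
  fixed $\omega$, assuming that there is at least one.

  Let $\mathcal{T}_l:=\{t_0\}$, where $t_0$ is the least witness. All
  witnesses lie in $[t_0,t_0+n_l)$. For $j=l-1,\dots,p$ we construct
  $\mathcal{T}_j$ from $\mathcal{T}_{j+1}$. For each
  $t\in\mathcal{T}_{j+1}$, declare the last $n_j$ points of
  $[t,t+n_{j+1})$ \emph{marginal}, scan the other points from left to
  right, and put into $\mathcal{T}_j$ every good point that is not yet
  covered by an interval $[s,s+n_j)$ with $s\in\mathcal{T}_j$. The
  intervals $[s,s+n_j)$, $s\in\mathcal{T}_j$, are disjoint, each lies
  in its parent interval $[t,t+n_{j+1})$, and they cover all scanned
  good points. In particular $\card\mathcal{T}_j\le n_l/n_j$, so the
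  total number of marginal points is at most
  $n_l\sum_{j\ge p}n_j/n_{j+1}$.

  Let $\Sigma_j:=\sum_{t\in\mathcal{T}_j}F_j(t)$. Applying (ii) to the
  parents that have children and (i) to the others, we get
  $\Sigma_j\le\Sigma_{j+1}+2w_{j+1}n_l/n_j$. Since
  $\Sigma_l\le\eta n_l$, condition (\ref{scales}) yields
  \begin{align}
    \Sigma_{j+1}\le n_l\left(\eta+4w_{j+2}/n_{j+1}\right),
    \qquad p\le j<l.
    \label{Sigma}
  \end{align}

  Let $s$ be a witness that is not marginal. By downward induction,
  for each $j\in[p,l)$ there is $t\in\mathcal{T}_{j+1}$ with
  $[s,s+n_j)\subset[t,t+n_{j+1})$. Choose $j\in[p,q]$ with
  $\rho_j(s)>r_j$. Then (ii) with $m=1$ gives $F_{j+1}(t)>r_j$. There
  are at most $\Sigma_{j+1}/r_j$ such points $t\in\mathcal{T}_{j+1}$,
  and each accounts for at most $n_{j+1}$ witnesses. Using
  (\ref{Sigma}) and taking expectations, we obtain
  \begin{align}
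    P(B)\le\sum_{j\ge p}\frac{n_j}{n_{j+1}}
    +\sum_{j=p}^q\left(\frac{\eta n_{j+1}}{r_j}
    +\frac{4}{j^{1+\epsilon}}\right).
  \end{align}
  By (\ref{scales}), $w_l/n_l\to 0$, so $P(F_l(0)\le\eta n_l)\to 1$.
  Letting $l\to\infty$, then $\eta\to 0$, and then $q\to\infty$, we
  arrive at
  \begin{align}
    P(\Gamma\cap\{\rho_j>r_j\text{ for some }j\ge p\})
    \le\sum_{j\ge p}\left(\frac{n_j}{n_{j+1}}
    +\frac{4}{j^{1+\epsilon}}\right).
  \end{align}
  The right-hand side tends to zero as $p\to\infty$.
\end{proof}

The second theorem says that an event recurs within prescribed
windows, provided they grow quickly. It is an elementary relative of
the ergodic theorem for moving averages \cite{BellowOthers90}.
\begin{theorem}[recurrence in windows]
  \label{thmWindows}
  Let $A$ be an event and $q\ge 1$ an integer. Let $\mathcal{E}_j$ be
  an interval of $\ell_j$ points such that, for large $j$, the set
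  $\mathcal{E}_j\cup\{0\}$ lies in an interval of $\ell_{j+q}$
  points. Then almost surely on $A$, for all large $j$ there is
  $t\in\mathcal{E}_j$ with $T^t\omega\in A$.
\end{theorem}
\begin{proof}
  Let $e(\ell)$ be the probability that a given interval of $\ell$
  points contains no visit to $A$. If $\omega\in A$ and
  $\mathcal{E}_j$ contains no visit then the larger interval does
  contain one. So this event has probability at most
  $e(\ell_j)-e(\ell_{j+q})$. These differences telescope to a sum of at
  most $q$, and the Borel-Cantelli lemma applies.
\end{proof}

\section{Facts and mutual information}
\label{appFacts}

We start with standard tools. If $Y$ takes finitely many values and
$Q(y)\ge 0$ are measurable with respect to a $\sigma$-field
$\mathcal{G}$, with $\sum_yQ(y)\le 1$, then
$\E[Q(Y)/P(Y|\mathcal{G})]\le 1$. The Markov inequality gives Barron's
inequality \cite[Theorem 3.1]{Barron85}:
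\begin{align}
  P\left(-\log Q(Y)\le\HH(Y|\mathcal{G})-u\right)\le e^{-u}.
  \label{Barron}
\end{align}
From \cite{LiVitanyi08} we take the Kraft inequality
$\sum_x2^{-K(x|y)}\le 1$, the bound
$\HH_\alg(x_1^n)\le\HH_Q(x_1^n)+2\log n+O(1)$ for a computable code
$Q$, and, for strings of length $O(N)$, the relations
\begin{align}
  K(x,y)&=K(y)+K(x|y)+O(\log N),
  \label{symmetry}\\
  K(x,y,z)+K(y)&\le K(x,y)+K(y,z)+O(\log N),
  \label{basic}
\end{align}
the second being a consequence of the first. By (\ref{Barron}) and
the Borel-Cantelli lemma, for a computable code $Q$ we have almost
surely
\begin{align}
  -O(\log n)\le R(n)\le R_\alg(n)+O(\log n)\le R_Q(n)+O(\log n).
  \label{order}
\end{align}

Facts are bounded by the redundancy at every length. The algorithmic
half of the next proof follows \cite[Appendix A]{Debowski18}.
\begin{theorem}[facts and redundancy]
  \label{thmFacts}
  Almost surely,
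  \begin{align}
    \max_{m\le n}\card U_\alg(X_1^m)\le 2R_\alg(n)+O(\log n).
  \end{align}
  For a strongly nonergodic process, the same holds for $U$ and $R$.
\end{theorem}
\begin{proof}
  Let $m\le n$ and let $s\le\card U_\alg(X_1^m)$ be a nonnegative
  integer. Then $z_1^s$ is computable from $(X_1^n,m,s)$. Hence
  $s\le K(X_1^n)+O(\log(n+s))$, so $s=O(n)$. By (\ref{symmetry}),
  \begin{align*}
    K(X_1^n)&\ge K(z_1^s)+K(X_1^n|z_1^s)-O(\log n)\\
    &\ge s+K(X_1^n|z_1^\infty)-O(\log n).
  \end{align*}
  By (\ref{Barron}), almost surely
  $K(X_1^n|z_1^\infty)\log 2\ge\HH(X_1^n|X_{n+1}^\infty)-O(\log n)$.
  Thus $s/2\le s\log 2\le R_\alg(n)+O(\log n)$.

  In the probabilistic case, recall that the facts are measurable with
  respect to $X_{n+1}^\infty$, and note that $R(n)\le u$ means
  $P(X_1^n|X_{n+1}^\infty)\le e^uP(X_1^n)$. Conditioning on
  $X_{n+1}^\infty$, we get
  \begin{align*}
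    &P(\card U(X_1^m)\ge s,\ R(n)\le u)\\
    &\quad\le e^u\sum_{x_1^n}P(X_1^n=x_1^n)\,
      P(Z_k=g(k;x_1^m)\text{ for all }k\le s)\le e^u2^{-s}.
  \end{align*}
  For $u=s/2-3\log n$ the bound is $n^{-3}(\sqrt e/2)^s$, which is
  summable over $n\ge 1$, $m\le n$, and $s\ge 0$. The Borel-Cantelli
  lemma finishes the proof.
\end{proof}

To go further we need all blocks, not only prefixes. For integers
$a\le b$, the chain rule gives
\begin{align}
  \Lambda(a,b):=\HH(X_{a+1}^b|X_{b+1}^\infty)
  =\sum_{t=a}^{b-1}\HH(X_1|X_2^\infty)\circ T^t,
\end{align}
so $\Lambda$ is additive and $\E\Lambda(0,n)=nh$. Let $H(a,b)$ stand
for $\HH(X_{a+1}^b)$, $\HH_\alg(X_{a+1}^b)$, or $\HH_Q(X_{a+1}^b)$,
with $H(a,a):=0$, and put
\begin{align}
  \rho(a,b):=H(a,b)-\Lambda(a,b).
\end{align}
Thus $\rho(0,n)$ is the respective redundancy. By (\ref{Barron}) with
$u=4\log N$, almost surely
\begin{align}
  \rho(a,b)\ge-4\log N\quad\text{for all large $N$ and }0\le a\le b\le N.
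  \label{lower}
\end{align}
Inequality (\ref{Barron}) also shows that the negative part of
$\rho(0,n)$ has expectation at most $1$. Hence
\begin{align}
  \E H(0,n)/n\to h\quad\text{implies}\quad
  \rho(0,n)/n\to 0\text{ in probability}.
  \label{inprob}
\end{align}
The premise holds for $\HH$ by definition. For $\HH_{\PPM}$, and hence
for $\HH_\alg$, it is the well-known universality of the PPM code. It
also follows from (\ref{PPMupper}) below and
$\E\ML_k(X_1^n)\le n\E\HH(X_{k+1}|X_1^k)$.

For the rest of this appendix, $H$ is given by $\HH$ or by $\HH_\alg$.
\begin{theorem}
  \label{thmRegular}
  There is a constant $C$ such that almost surely, for all large $N$
  and all $-N\le a\le b\le c\le d\le N$,
  \begin{gather}
    H(a,d)+H(b,c)\le H(a,c)+H(b,d)+C\log N,
    \label{R1}\\
    -C\log N\le H(a,d)-H(b,c)\le(b-a+d-c)\log D+C\log N,
    \label{R2}\\
    \rho(b,c)\le\rho(a,c)+C\log N.
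    \label{R3}
  \end{gather}
\end{theorem}
\begin{proof}
  For $\HH_\alg$, inequality (\ref{R1}) is (\ref{basic}), and
  (\ref{R2}) follows by deleting or spelling out the extra letters.
  For $\HH$, the left inequality in (\ref{R2}) is trivial, and direct
  summation over strings gives
  \begin{align*}
    \E\frac{P(X_{a+1}^c)P(X_{b+1}^d)}{P(X_{a+1}^d)P(X_{b+1}^c)}\le 1,
    \qquad
    \E\frac{P(X_{b+1}^c)}{P(X_{a+1}^d)}\le D^{b-a+d-c}.
  \end{align*}
  So (\ref{R1}) and (\ref{R2}) with $C=6$ each fail with probability
  at most $N^{-6}$. Inequality (\ref{R3}) says that
  $H(a,c)-H(b,c)\ge\Lambda(a,b)-C\log N$. Apply (\ref{Barron}) with
  $Y=X_{a+1}^b$, $\mathcal{G}=\sigma(X_{b+1}^\infty)$, $u=6\log N$, and
  with $Q(y)=P(Y=y|X_{b+1}^c)$ or $Q(y)=2^{-K(y|X_{b+1}^c)}$, using
  (\ref{symmetry}) in the latter case. For a suitable $C$, the
  probability of failure is again at most $N^{-6}$. There are $O(N^4)$
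  quadruples, so the Borel-Cantelli lemma applies.
\end{proof}

For $a\le c\le b$, define the information across the cut $c$,
\begin{align}
  J(a,c,b)&:=H(a,c)+H(c,b)-H(a,b)\nonumber\\
  &\phantom{:}=\rho(a,c)+\rho(c,b)-\rho(a,b).
  \label{defJ}
\end{align}
Then $J(0,n,2n)$ is $I(n)$ or $I_\alg(n)$. For arguments in $[-N,N]$,
two applications of (\ref{R1}) and two of (\ref{R2}) give,
respectively,
\begin{align}
  J(a,c,b)&\le J(a',c,b')+O(\log N), && a'\le a,\ b\le b',
  \label{Jmono}\\
  J(a,c,b)&\le J(a,c',b)+|c-c'|\log D+O(\log N), && a\le c'\le b.
  \label{Jlip}
\end{align}
Moreover, by (\ref{defJ}) and (\ref{R3}), almost surely
\begin{align}
  J(0,n,2n)\le\rho(0,n)+O(\log n).
  \label{easy}
\end{align}

\begin{proofof}{Theorem \ref{thmIdentity}}
  By (\ref{easy}) and (\ref{order}), we only have to bound the
  exponent of $\rho(0,n)$ by that of $J(0,n,2n)$. The former is at
  most $1$ by (\ref{R2}). Let $\mathcal{N}$ be either the set of powers
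  of two or $\mathbb{N}$. Fix rationals $0<\alpha<\beta<1$ and
  $1<\theta<1/\beta$. It suffices to show that almost surely on the
  event
  \begin{align}
    \{J(0,n,2n)\le n^\alpha\text{ for all large }n\in\mathcal{N}\}
    \label{eventJ}
  \end{align}
  we have $\rho(0,n)\le n^{\beta\theta^3+o(1)}$ for $n\in\mathcal{N}$.
  Put $n_j:=2^{\lfloor\theta^j\rfloor}$ and $w_j:=n_j^\beta$. Since
  $\beta\theta<1$, these sequences are as required in Theorem
  \ref{thmCovering}.

  \emph{Step 1: moving the cut.} We claim that almost surely on
  (\ref{eventJ}), for all large $j$ and both $c\in\{0,n_j\}$,
  \begin{align}
    J(a,c,b)\le w_{j+1}/4\quad\text{whenever }
    c-n_{j+1}\le a\le c\le b\le c+n_{j+1}.
    \label{cuts}
  \end{align}
  Event (\ref{eventJ}) is contained in the union over $k_0$ of the
  events
  \begin{align*}
    A:=\{J(0,2^k,2^{k+1})\le 2^{k\alpha}\text{ for all }k\ge k_0\},
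  \end{align*}
  so we may work on one such $A$. Let
  $\ell_j:=\lceil n_j^\alpha\rceil\le n_j$ and, for either choice of
  $c$, let $\mathcal{E}_j:=[c-2n_{j+1},c-2n_{j+1}+\ell_j)$. This window
  lies in $[-2n_{j+1},0]$, and $2n_{j+1}+1\le\ell_{j+q}$ for large $j$
  if $\alpha\theta^q>\theta$. By Theorem \ref{thmWindows}, almost
  surely on $A$, for large $j$ there is $t\in\mathcal{E}_j$ with
  \begin{align*}
    J(t,t+2n_{j+1},t+4n_{j+1})\le(2n_{j+1})^\alpha.
  \end{align*}
  The cut $t+2n_{j+1}$ is within distance $\ell_j$ of $c$, while
  $t\le c-n_{j+1}$ and $t+4n_{j+1}\ge c+n_{j+1}$. By (\ref{Jmono}) and
  (\ref{Jlip}), the left-hand side of (\ref{cuts}) is at most
  $O(n_{j+1}^\alpha)$. This proves the claim, as $\alpha<\beta$.

  \emph{Step 2: covering.} For a given $j_0$, let $\Gamma$ be the
  event that for all $j\ge j_0$ we have (\ref{cuts}) and
  $\rho(a,b)\ge-w_j/4$ for $0\le a\le b\le n_j$. By Step 1 and
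  (\ref{lower}), the union of these events over $j_0$ contains
  (\ref{eventJ}) up to a null set. We apply Theorem \ref{thmCovering}
  to $\rho_j:=\rho(0,n_j)$, using (\ref{inprob}). Condition (i) is
  clear. In the situation of (ii), cut the block between $t$ and
  $t+n_{j+1}$ successively at the $2m$ points $s_i$ and
  $s_i+n_j$. Since the $s_i$ are good, each cut increases the sum of
  $\rho$ over the pieces by at most $w_{j+1}/4$, by (\ref{defJ}) and
  (\ref{cuts}). We end with the $m$ given blocks and $m+1$ gaps,
  possibly empty. Since $t$ is good, each gap has
  $\rho\ge-w_{j+1}/4$. As $(3m+1)/4\le m$, condition (ii)
  holds. Therefore, almost surely on (\ref{eventJ}),
  \begin{align}
    \rho(0,n_j)\le j^2n_{j+2}^\beta\quad\text{for large }j.
    \label{sparse}
  \end{align}

  \emph{Step 3: intermediate lengths.} Let $n\in\mathcal{N}$ be large,
  let $n_{j-1}<n\le n_j$, and let $l$ be least with $2^ln\ge n_j$. For
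  $n\le m\le n_j$, inequality (\ref{R1}) with $b=c=m$ gives
  $H(n,2m)\le H(n,m)+H(m,2m)+O(\log n)$, which is equivalent to
  \begin{align*}
    J(0,n,2m)\le J(0,n,m)+J(0,m,2m)+O(\log n).
  \end{align*}
  We sum this over $m=n,2n,\dots,2^{l-1}n$, all of which belong to
  $\mathcal{N}$. Using $J(0,n,n)=0$ and (\ref{Jmono}), we get
  $J(0,n,n_j)\le O(n_j^\alpha)$. By (\ref{sparse}) and (\ref{lower}),
  \begin{align*}
    \rho(0,n)=\rho(0,n_j)-\rho(n,n_j)+J(0,n,n_j)
    \le O(j^2n_{j+2}^\beta)\le n^{\beta\theta^3+o(1)},
  \end{align*}
  as required.
\end{proofof}

\section{Mutual information and PPM words}
\label{appWords}

Fix $x=x_1^n$ and write $p(k):=\card V(k|x)$. We first recall the
basic estimates of the PPM code, cf.\ \cite[Appendix B]{Debowski18}.
A context that is followed $N_y$ times by the letter $y$, with
$N=\sum_yN_y$, contributes to $\PPM_k(x)$ the factor
\begin{align*}
  \binom{N+D-1}{D-1}^{-1}\frac{\prod_yN_y!}{N!}.
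\end{align*}
This factor is the uniform mixture of IID likelihoods, so it is at
most the maximal likelihood $\prod_y(N_y/N)^{N_y}$. It is also at
least $(N+1)^{1-D}$ times that likelihood. Hence for $0\le k\le n$,
\begin{align}
  0\le\HH_{\PPM_k}(x)-k\log D-\ML_k(x)\le(D-1)p(k)\log(n+1).
  \label{PPMk}
\end{align}
From the definition of the mixture, we have
$\min_k\HH_{\PPM_k}(x)\le\HH_{\PPM}(x)\le\HH_{\PPM_k}(x)+2\log(k+2)+1$.
Thus for all $k\ge 0$, the case $k>n$ being trivial,
\begin{align}
  \HH_{\PPM}(x)\le\ML_k(x)+C_D\left[1+k+p(k)\log(n+1)\right],
  \label{PPMupper}
\end{align}
where $C_D$ depends only on $D$.

In the next proof, the monotonicity of $p$ is known from
\cite{DeLuca99}, and the use of a length at which $p$ stops growing
goes back to Morse and Hedlund \cite{MorseHedlund38}.

\begin{proofof}{Theorem \ref{thmWords}}
  For $u\in V(j|x)$, let $d(u)$ be the number of letters $y$ such that
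  $uy$ occurs in $x$. Then
  \begin{align}
    p(j+1)-p(j)=\sum_{u\in V(j|x)}(d(u)-1).
    \label{degrees}
  \end{align}
  We have $d(u)=0$ only if $u$ is the suffix of $x$ and occurs just
  once.

  (a) Suppose that $p(j+1)<p(j)$. Then the suffix of length $j$ occurs
  once and all other $u$ have $d(u)=1$. If equal substrings of length
  $j$ occurred at two positions, they would remain equal as both are
  moved to the right, until the later one became the suffix. This is
  impossible, so $j>L(x)$. Hence $p$ is nondecreasing on
  $[0,L(x)+1]$, which gives the first claim.

  For $k>L(x)$ no context is repeated, so
  $\PPM_k(x)=\PPM_{-1}(x)$. Thus $G:=\max\{G_{\PPM}(x),0\}\le L(x)$.
  Moreover, $\ML_G(x)\le\min_k\HH_{\PPM_k}(x)\le\HH_{\PPM}(x)$, by
  (\ref{PPMk}) if $G_{\PPM}(x)\ge 0$ and by $\ML_0(x)\le n\log D$
  otherwise. So $M(x)\le G$ and
  $W(x)\le p(G)=\card V_{\PPM}(x)$.

  (b) Write $M=M(x)$ and $W=W(x)\ge 1$. We may assume $M\ge W$, so
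  that $G=G_{\PPM}(x)$. Since $1=p(0)\le\dots\le p(W)\le W$, there is
  $j<W$ with $p(j+1)=p(j)\le W$. We claim that
  \begin{align}
    \ML_j(x)\le\log n+1.
    \label{plateau}
  \end{align}
  If $d(u)=1$ for all $u\in V(j|x)$ then $\ML_j(x)=0$. Otherwise, by
  (\ref{degrees}), the suffix occurs once, exactly one $u$ has
  $d(u)=2$, and the remaining substrings have $d=1$. Let $y$ be the
  letter after the last occurrence of $u$. From there on, every letter
  is forced by its context until the suffix is reached. An earlier
  occurrence of $uy$ would have the same continuation and would
  produce an earlier occurrence of the suffix. So $uy$ occurs once.
  If $u$ occurs $N\ge 2$ times then
  $\ML_j(x)=\log N+(N-1)\log\frac{N}{N-1}$, which proves
  (\ref{plateau}). Now (\ref{PPMk}) and the optimality of $G$ give
  \begin{align*}
    M\log D&\le G\log D\le\HH_{\PPM_G}(x)\le\HH_{\PPM_j}(x)\\
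    &\le W\log D+\log n+1+(D-1)W\log(n+1).
  \end{align*}

  (c) Using in each $u_i$ the kernel that is optimal for $x$, we get
  \begin{align*}
    \sum_{i=1}^m\ML_M(u_i)\le\ML_M(x)\le\HH_{\PPM}(x)+6\log(n+1).
  \end{align*}
  Also $V(M|u_i)\subset V(M|x)$. It remains to apply (\ref{PPMupper})
  with $k=M$ to each $u_i$, to sum, and to use (b).
\end{proofof}

Property (c) and universality are all that we need from the PPM code,
so we state the next step for a general code.
\begin{theorem}
  \label{thmCode}
  Let $Q$ be a code with $\E\HH_Q(X_1^n)/n\to h$. Let $\Delta(x)\ge 0$
  satisfy $\sum_{i=1}^m\HH_Q(u_i)\le\HH_Q(x)+m\Delta(x)$ for every
  factorization $x=u_1\cdots u_m$ into nonempty strings. Let $v$ be a
  rate. Then, almost surely on the event that
  $\Delta(X_1^n)=O(v(n)\log n)$ along powers of two, we have
  $R_Q(n)\le O(v(n)\log^5n)$ over all $n\ge 2$.
\end{theorem}
\begin{proof}
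  Let $\gamma<1$ be as in the definition of a rate and choose
  $\epsilon>0$ with $(1+\epsilon)(1+3\gamma)\le 4$. Take powers of two
  $n_j$ with $n_1=2$ and
  \begin{align*}
    (j+1)^{1+\epsilon}\le n_{j+1}/n_j<2(j+1)^{1+\epsilon}.
  \end{align*}
  For $B\in\mathbb{N}$, put $w_j:=Bv(n_j)\log n_j$. Then
  $\sum_jn_j/n_{j+1}<\infty$, and (\ref{scales}) holds for large $j$
  because $w_{j+2}/w_{j+1}=O(j^{\gamma(1+\epsilon)})$.

  Let $\rho$ be defined by $\HH_Q$. For given $B$ and $j_0$, let
  $\Gamma$ be the event that for all $j\ge j_0$,
  \begin{align*}
    \Delta(X_1^{n_j})\le w_j/5,\qquad
    \rho(a,b)\ge-w_j/5\quad\text{for }0\le a\le b\le n_j.
  \end{align*}
  By (\ref{lower}), these countably many events cover the event in the
  statement up to a null set. Any $m\ge 1$ disjoint nonempty blocks
  $X_{a_i+1}^{b_i}$ of $X_1^{n_j}$ are completed to a factorization by
  at most $m+1$ gaps. Since $\Lambda$ is additive, on $\Gamma$ we have
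  for $j\ge j_0$
  \begin{align}
    \sum_{i=1}^m\rho(a_i,b_i)
    \le\rho(0,n_j)+\frac{(2m+1)+(m+1)}{5}\,w_j
    \le\rho(0,n_j)+mw_j.
    \label{packing}
  \end{align}
  Thus conditions (i) and (ii) of Theorem \ref{thmCovering} hold for
  $\rho_j:=\rho(0,n_j)$. By (\ref{inprob}) and that theorem, almost
  surely on $\Gamma$ we have $\rho(0,n_j)\le j^{1+\epsilon}w_{j+2}$ for
  large $j$.

  Let $n_{j-1}<n\le n_j$. Then $j=O(\log n)$ and
  $n_{j+2}/n=O(j^{3(1+\epsilon)})$. Using (\ref{packing}) with $m=1$,
  we obtain for large $n$
  \begin{align*}
    R_Q(n)\le 2j^{1+\epsilon}w_{j+2}
    =O\left(j^{(1+\epsilon)(1+3\gamma)}v(n)\log n\right)
    =O(v(n)\log^5n),
  \end{align*}
  which is the claim.
\end{proof}

\begin{theorem}[redundancy and words]
  \label{thmRedWords}
  Let $v$ be a rate. Almost surely on the event that
  $W(X_1^n)=O(v(n))$ along powers of two, $R(n)$, $R_\alg(n)$, and
  $R_{\PPM}(n)$ are $O(v(n)\log^5n)$. Moreover, almost surely
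  \begin{align}
    \Hilb R(n)\le\Hilb R_\alg(n)\le\Hilb R_{\PPM}(n)\le\hilb W(X_1^n).
    \label{RedWords}
  \end{align}
\end{theorem}
\begin{proof}
  By Theorem \ref{thmWords}(c), Theorem \ref{thmCode} applies to
  $Q=\PPM$ with $\Delta(x_1^n)=CW(x_1^n)\log(n+1)$. Together with
  (\ref{order}), this gives the first claim. For the second, take
  $v(n)=n^\beta$ for all rational $\beta\in(0,1)$ and note that
  $R_{\PPM}(n)\le n\log D+1$ in any case.
\end{proof}

\section{Hilberg exponents for renewal processes}
\label{appExamples}

We first prove the upper bound for the number of words. The square
root of the likelihood ratio is used here as in the analysis of
minimum description length estimators \cite{BarronCover91}.

\begin{proofof}{Theorem \ref{thmConverse}}
  Fix $k\ge 0$. Let $\nu_k(n)$ be the number of positions
  $t\in(k,n]$ whose context is not the context of an earlier
  position. Then $\nu_k(n)\ge\card V(k|X_1^n)-1$. Whether $t$ is such a
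  position is determined by $X_1^{t-1}$, and at such a position
  $\PPM_k$ predicts uniformly. By (\ref{nonuniform}) at these positions
  and by the Cauchy-Schwarz inequality at the others,
  \begin{align*}
    Y_{k,n}:=e^{\delta\nu_k(n)}\sqrt{\PPM_k(X_1^n)/P(X_1^n)}
  \end{align*}
  is a supermartingale in $n$ with $\E Y_{k,n}\le 1$. By the Markov
  inequality and the Borel-Cantelli lemma, almost surely
  $Y_{k,n}\le n^3$ for all large $n$ and all $0\le k\le n$. That is,
  \begin{align*}
    2\delta\nu_k(n)\le\HH_{\PPM_k}(X_1^n)-\HH(X_1^n)+6\log n.
  \end{align*}
  Taking $k=G_{\PPM}(X_1^n)$ gives (\ref{converse}). If this order is
  $-1$ then there is one PPM word and (\ref{converse}) follows from
  (\ref{order}). The right-hand side of (\ref{converse}) is
  $R_{\PPM}(n)-R(n)+O(\log n)$, so by (\ref{order}) we have
  $\Hilb\card V_{\PPM}(X_1^n)\le\Hilb R_{\PPM}(n)$. With
  (\ref{RedWords}) and Theorem \ref{thmWords}(a), this proves
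  (\ref{exact}).
\end{proofof}

Both examples follow one scheme, which borrows from the Santa Fe
processes \cite{Debowski11} the idea of quoting a fixed sequence of
bits again and again. The alphabet is $\{0,1,\#,*,\diamond\}$. The
letter $\diamond$ never occurs, so (\ref{nonuniform}) holds with
$e^{-\delta}=\sqrt{4/5}$. Let $Z=(Z_k)$ be independent fair bits. A
\emph{block of level $i$} is a string $B_i$ that consists of $\#$
followed by $Z_1,\dots,Z_{m_i}$, possibly separated by stars, where
$m_i\to\infty$. Let $(\pi_i)$ be positive probabilities with
$\sum_i\pi_i|B_i|<\infty$. Take the stationary Markov chain,
independent of $Z$, that runs through the states
$(i,1),\dots,(i,|B_i|)$ and then jumps to $(i',1)$ with probability
$\pi_{i'}$. In state $(i,b)$, the process $(X_t)$ emits the $b$-th
letter of $B_i$. Thus the blocks that begin at positive times have
IID levels.

Let $g(k;x)$ find the first $\#$ in $x$ that is followed by at least
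$k$ binary digits with no other $\#$ in between, and return the $k$-th
of these digits. If there is no such $\#$, it returns $2$. With this
computable $g$, the process is strongly nonergodic, and
$\card U(X_1^n)\ge m_i$ once $X_1^n$ contains a complete block $B_i$.

Conditionally on $Z=z$, the process is a function of an irreducible
stationary Markov chain, so it is ergodic. Almost every $z$ is
algorithmically random, and then $U_\alg=U$. By the Fubini theorem,
almost sure estimates of $\card U(X_1^n)$ and
$\card V_{\PPM}(X_1^n)$ remain valid for the conditional process for
almost every $z$. So it suffices to prove such estimates in the
strongly nonergodic case.

\begin{proofof}{Theorem \ref{thmEquality}}
  Choose $\ell=2^{i_0}$ with $4\log_2(\ell+1)/\ell\le\beta$. For
  $i\ge i_0$, put
  \begin{align*}
    B_i:=\#Z_1Z_2\cdots Z_{2^i},\qquad\pi_i\propto 2^{-i/\beta}.
  \end{align*}
  The probability that a block is longer than $s$ is of order
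  $s^{-1/\beta}$. By the Borel-Cantelli lemma, the longest of the first
  $r$ blocks has length $r^{\beta+o(1)}$ almost surely. The number of
  blocks in $X_1^n$ grows linearly by the law of large numbers. Hence
  $\card U(X_1^n)\ge n^{\beta-o(1)}$, and the longest block that meets
  $X_1^n$ has length $m=n^{\beta+o(1)}\le n$ for large $n$. In view of
  Theorem \ref{thmMain}, it remains to show that
  $\card V_{\PPM}(X_1^n)\le n^{\beta+o(1)}$.

  Let $k:=\lceil 4\log_2n\rceil$. Some string of length $k$ occurs
  twice in $Z_1^n$ with probability at most $n^22^{-k}\le n^{-2}$, so
  almost surely this does not happen for large $n$. Let $A_t\ge 0$ be
  the time elapsed at $t$ since the last $\#$. Then $(A_t)$ is a Markov
  chain independent of $Z$, and $X_t$ equals $\#$ if $A_t=0$ and
  $Z_{A_t}$ otherwise. Positions $t\in(k,n]$ with equal contexts have
  equal values of $A_{t-1}$. Indeed, a context either contains $\#$ or
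  occurs at a unique place in $Z_1^n$. So the transition probabilities
  of $(A_t)$ define a kernel of order $k$ for $X_1^n$, and by
  (\ref{Barron}), almost surely
  \begin{align}
    \ML_k(X_1^n)\le\HH(X_1^n|A_0,Z)\le\HH(X_1^n)+O(\log n).
    \label{MLexample}
  \end{align}

  At most $m$ substrings of $X_1^n$ of length $k$ contain no $\#$. Any
  other is determined by the positions of its symbols $\#$ and by the
  level of the block in which it starts. Among any $\ell$ consecutive
  letters there is at most one $\#$. Hence
  \begin{align*}
    \card V(k|X_1^n)\le m+(1+\log_2n)(\ell+1)^{\lceil k/\ell\rceil}
    \le n^{\beta+o(1)}.
  \end{align*}
  By (\ref{PPMupper}) and (\ref{MLexample}), we get
  $\HH_{\PPM}(X_1^n)-\HH(X_1^n)\le n^{\beta+o(1)}$. Now
  (\ref{converse}) completes the proof.
\end{proofof}

\begin{proofof}{Theorem \ref{thmNoPointwise}}
  Let $m_1:=2$ and $m_{i+1}:=2^{2^{m_i}}$. Writing ${*}^i$ for a run of
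  $i$ stars, put
  \begin{align*}
    B_i:=\#Z_1{*}^iZ_2{*}^i\cdots Z_{m_i}{*}^i,\qquad
    \pi_i\propto 1/(i^3m_i).
  \end{align*}
  Let $l_1,l_2,\dots$ be the levels of the blocks that begin at
  positive times. For a given $i$, let $r$ be least with $l_r=i$, and
  let $n$ be the time at which this block ends. We have
  $P(r>1+i/\pi_i)\le e^{-i}$, and a level higher than $i$ precedes
  $l_r$ with probability at most $\sum_{l>i}\pi_l/\pi_i$. Both bounds
  are summable. So almost surely, for large $i$, we have
  $r\le 1+i/\pi_i$, while $l_1,\dots,l_{r-1}$ and the level of the
  block covering time $0$ are less than $i$. Put $k:=|B_{i-1}|$. Then
  $5^k=m_i^{o(1)}$ and $m_i\le n\le rk+|B_i|\le m_i^{1+o(1)}$. In
  particular, $\card U(X_1^n)\ge m_i=n^{1-o(1)}$.

  The observed string $X_1^n$ determines $Z_1^{m_i}$ and
  $l_1,\dots,l_{r-1}$, which bounds its probability from above:
  \begin{align}
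    \HH(X_1^n)\ge m_i\log 2-\sum_{s<r}\log\pi_{l_s}.
    \label{Hexample}
  \end{align}
  Next, with $Z$ fixed, consider the following kernel of order $k$. If
  the context contains $\#$, let $y$ be its suffix that starts at the
  last $\#$. We predict the next letter by its conditional law in the
  random string $B_l\#$, with $l$ drawn from $(\pi_l)$, given that this
  string begins with $y$. The predictions made by this rule after the
  opening $\#$ of the $s$-th block, up to and including the next $\#$,
  have product at least $\pi_{l_s}$. Contexts without $\#$ occur only
  within the last block, since the other blocks have length at most
  $k$. For them, we predict a fair bit if the context ends with
  ${*}^i$ and a star otherwise. Hence, by (\ref{Hexample}),
  \begin{align*}
    \ML_k(X_1^n)\le m_i\log 2-\sum_{s\le r}\log\pi_{l_s}
    \le\HH(X_1^n)+O(\log n).
  \end{align*}
  Since $\card V(k|X_1^n)\le 5^k=n^{o(1)}$, inequality
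  (\ref{PPMupper}) gives $\HH_{\PPM}(X_1^n)-\HH(X_1^n)\le n^{o(1)}$.
  Inequality (\ref{converse}) holds almost surely for all lengths at
  once, and so also at our random lengths. It yields
  $\card V_{\PPM}(X_1^n)\le n^{o(1)}$.
\end{proofof}

\end{document}
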